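\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\rank}{\operatorname{rank}}

\title{Finding Tiling Proofs of Incidence Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{master theorem} of Fomin and Pylyavskyy turns a tiled surface into an incidence theorem. They left open the problem of finding an algorithm for the opposite direction, where the tiling may use any number of auxiliary points and lines. We solve this problem in the projective plane over a field of characteristic zero, both for their theorem and for its extension to polarities. A tiling proof exists exactly when a linearized law of sines, written for the original figure alone, is inconsistent. This gives a polynomial-time algorithm that either finds a tiling or certifies that no auxiliary construction leads to one.

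The minimum genus of a tiling proof behaves very differently. It takes every value, and deciding whether a torus suffices is at least as hard as Hilbert's tenth problem over the rationals, which was recently shown to be undecidable.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

An incidence theorem says that certain incidences among points and lines force one more. Many such theorems, beginning with those of Pappus and Desargues, can be proved by multiplying equations until almost everything cancels. Richter-Gebert automated this method \cite{RG95} and organized the cancellations on triangulated surfaces \cite{RG06}. The \emph{master theorem} of Fomin and Pylyavskyy \cite[Theorem~2.6]{FP} attaches an incidence theorem to every bicolored quadrilateral tiling of a closed oriented surface. Jiang, Liu and Liu \cite{JLL} extended it to figures with a polarity and to nonorientable surfaces.

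The inverse problem is to start with a theorem and find a tiling. Fomin and Pylyavskyy state in their introduction that they know no algorithm for this, so that the search remains an art in Knuth's sense. When the available tiles are fixed in advance, existence is a finite problem. For example, the Menelaus system of Barali\'c et al.\ \cite{Baralic} is decidable, and a formula of Zhang, extended in \cite[Section~7]{JLL}, expresses the least genus as a commutator length. However, the labels of a tiling need not occur in the statement being proved. One may draw further lines, intersect them, and continue indefinitely, gaining new tiles at each stage.

Pylyavskyy and Skopenkov \cite{PS} formalized such auxiliary constructions. They, K\"uhne and Larson \cite{KL}, and Izosimov \cite{Izosimov} found necessary conditions by changing the coefficients: a theorem proved by a tiling holds over all fields and all commutative rings, and over all division rings if the surface is a sphere. We give a condition that is both necessary and sufficient for a proof by one tiling, and that can be tested without making any auxiliary construction.

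Let $k$ be a field of characteristic zero, and let $\beta$ be a nondegenerate symmetric bilinear form on $k^3$. We represent each line by its pole, so that incidence becomes \emph{conjugacy}, $\beta(x,y)=0$. A \emph{figure} is a finite graph, with loops allowed but no multiple edges, whose vertices carry nonzero vectors that are conjugate along every edge. A loop records that a point lies on the conic $\beta(x,x)=0$. We use the same letter for a vertex and its vector, write $N(x)$ for the set of neighbors of $x$, and write $x\equiv y$ when the vectors are proportional.

An \emph{incidence statement} $I=(\Gamma,e)$ is a figure $\Gamma$, in which distinct neighbors of a vertex are never proportional, together with an edge $e$, the \emph{conclusion}. The figure $H=\Gamma-e$ records the hypotheses. The vectors form a \emph{drawing} of the statement, which determines the nondegeneracy conditions that a proof may use. For a generic theorem in the sense of \cite{FP}, one takes a generic drawing.

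\begin{definition}[Tiling proof]
\label{def:proof}
An \emph{auxiliary extension} of a figure is obtained by adding vertices one at a time. At the moment it is added, each vertex has at most two neighbors, and these are not proportional. A vertex with a loop counts as its own neighbor.

A \emph{tile} $[A,B;C,D]$ is a quadrilateral with cyclic labels $A,C,B,D$, in which adjacent labels are nonconjugate. It is \emph{supported} on an edge $xy$ of a figure if $A,B\in N(x)$ and $C,D\in N(y)$; see Figure~\ref{fig:support}. Let $H'$ be an auxiliary extension of $H$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A \emph{premise tile} is a tile supported in $H'$, or one with $A=B$ or $C=D$ as vertices.
\item A \emph{conclusion tile} is a tile supported in $H'+e$ such that $A\not\equiv B$, $C\not\equiv D$, and exactly one of the five edges $Ax,Bx,xy,yC,yD$ is $e$.
\end{enumerate}
A \emph{tiling proof} of $I$ is a closed connected surface glued from one conclusion tile and any number of premise tiles, for some $H'$. It must be \emph{orientation-twisted}: the closed edge paths that reverse orientation are exactly those of odd length.
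\end{definition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[font=\small,scale=.95]
\node (A) at (-1.4,1) {$A$};
\node (C) at (1.4,1) {$C$};
\node (B) at (1.4,-1) {$B$};
\node (D) at (-1.4,-1) {$D$};
\draw (A)--(C)--(B)--(D)--(A);
\begin{scope}[xshift=5.6cm]
\node (a) at (-1.9,.9) {$A$};
\node (b) at (-1.9,-.9) {$B$};
\node (x) at (-.7,0) {$x$};
\node (y) at (.7,0) {$y$};
\node (c) at (1.9,.9) {$C$};
\node (d) at (1.9,-.9) {$D$};
\draw[thick] (a)--(x)--(b) (x)--(y) (c)--(y)--(d);
\end{scope}
\end{tikzpicture}
\caption{A tile and the five incidences that support it.}
\label{fig:support}
\end{figure}

Thus a proof may choose arbitrary points and lines, form joins and meets, and intersect secants with the conic. New vertices may coincide with old ones in the drawing. Over $\mathbb R$ or $\mathbb C$, the construction can be repeated for every realization of $H$ near the drawing. The premise tiles are then coherent by construction, so the master theorem makes the conclusion tile coherent, and $e$ follows. We consider single instances of the master theorem, as in \cite{FP,KL,JLL}. Arguments by cases that use several tilings, which are allowed in \cite{PS}, are outside this definition.

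The above is the \emph{polarity setting}. In the \emph{linear setting} of \cite{FP}, every vertex is declared to be a point or a line, and all edges of figures and sides of tiles join opposite types. An orientation-twisted surface is then simply an orientable one.

To state the criterion, define a \emph{corner} to be a walk $(A,x,B)$ with $A\not\equiv B$. A \emph{bridge} is a walk $(A,x,y,C)$ made of two corners. Its ends are nonconjugate, since a vector conjugate to both $A$ and $y$ is proportional to $x$. For each vertex $x$, fix a vector $w_x$ with $\beta(x,w_x)=1$, and define the \emph{sine} of a corner by
\[
 s(A,x,B)=\frac{\det(A,B,w_x)}{\beta(x,w_x)}.
\]
With a constant $\kappa\ne0$ depending only on $\beta$, every bridge satisfies
\begin{equation}\label{eq:sine}
 s(A,x,y)\,s(x,y,C)=\kappa\,\beta(A,C).
\end{equation}
On the unit sphere, this expresses an altitude of a triangle through a side and an angle. Comparing the two bridges from a vertex to the opposite side gives the law of sines.

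We linearize \eqref{eq:sine}, allowing each incidence $xy$ to fail to first order by an amount $\varphi(xy)$. A \emph{virtual motion with defect $\varphi$} consists of a scalar $\gamma(A,x,B)=\gamma(B,x,A)$ for each corner and a scalar $\theta(A,C)=\theta(C,A)$ for each nonconjugate pair, such that every bridge satisfies
\begin{equation}\label{eq:system}
 \gamma(A,x,y)+\gamma(x,y,C)-\theta(A,C)=\psi(A,x,y,C).
\end{equation}
Here, with $a=\beta(A,w_y)$, $b=\beta(A,C)$ and $c=\beta(w_x,C)$, we put
\[
 \psi(A,x,y,C)=
 \frac{ac\,\varphi(xy)-c\,\varphi(Ax)-a\,\varphi(yC)}{b}
 -\beta(w_x,w_y)\,\varphi(xy).
\]
Let $\one_e$ be the defect equal to $1$ on $e$ and to $0$ on all other edges.

\begin{theorem}[Tiling criterion]
\label{thm:criterion}
In either setting, an incidence statement $(\Gamma,e)$ has a tiling proof if and only if $\Gamma$ has no virtual motion with defect $\one_e$.
\end{theorem}

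An actual infinitesimal motion of the drawing gives a virtual motion. The criterion therefore contains the first-order obstruction used in \cite{KL}. It also excludes further statements: a conclusion that lies on no triangle of the figure never has a tiling proof (Corollary~\ref{cor:triangle}).

\begin{example}[Hesse's theorem]
Take four general points $A,B,C,D$ for which opposite sides of the quadrangle are conjugate. With the poles of the six sides, they form a Petersen graph. The three conjugacies support the tiles $[A,B;C,D]$, $[A,C;D,B]$ and $[A,D;B,C]$. Each side of each tile is spanned by a bridge, and a signed sum of these twelve equations \eqref{eq:system} has zero left-hand side. If $e$ is one of the three conjugacies, the right-hand side is nonzero by Lemma~\ref{lem:defect}. This inconsistency is the tiling of $\mathbb{RP}^2$ in \cite[Example~1.3]{JLL}.
\end{example}

The proof of the criterion is constructive.

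\begin{theorem}[Tiling algorithm]
\label{thm:algorithm}
In either setting, there is a polynomial-time algorithm that takes an incidence statement with rational data and decides whether it has a tiling proof. If it does, the algorithm outputs an auxiliary extension, a conclusion tile, and a list of premise tiles with multiplicities written in binary, from which a tiling proof is obtained by gluing equally labeled sides. Over an arbitrary $k$, it uses polynomially many field operations.
\end{theorem}

Finally, we ask for the simplest surface. In the linear setting, let $g(I)$ be the least genus of a tiling proof of $I$, over all auxiliary extensions.

\begin{theorem}[Minimum genus]
\label{thm:genus}
Every positive integer is a value of $g(I)$. The problem of deciding whether an integer polynomial has a rational zero reduces to the problem of deciding whether $g(I)=1$, for statements $I$ that have rational data and a tiling proof. Consequently, $g(I)$ is not computable.
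\end{theorem}

The last sentence uses the negative solution of Hilbert's tenth problem over $\QQ$, proved in the recent preprints \cite{OpenAI,BB}: no algorithm decides whether an integer polynomial has a rational zero. Nothing else in this paper depends on that result.

Section~\ref{sec:preliminaries} rewrites tilings as integer relations. Section~\ref{sec:virtual} shows that virtual motions survive auxiliary constructions. Section~\ref{sec:construction} builds a tiling from an inconsistency and proves Theorems~\ref{thm:criterion} and~\ref{thm:algorithm}. Section~\ref{sec:genus} treats the genus.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Conventions}

We treat the two settings together. All constructions respect the types of vertices, apart from one step of Lemma~\ref{lem:symmetrize}, where we indicate the change.

For vertices $u\not\equiv v$, we write $u\vee v$ for a \emph{new} auxiliary vertex adjacent to both. It may be proportional to an existing vertex. A \emph{generic} new neighbor of $x$ is one proportional to no existing vertex. A \emph{triangle} is a closed walk $h_0,h_1,\ldots,h_5$, with indices modulo six, in which every $(h_{j-1},h_j,h_{j+1})$ is a corner. In the linear setting, it lists the vertices and sides of an ordinary triangle.

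A supported tile always comes with a chosen supporting edge $xy$. The four walks $(A,x,y,C),\ldots,(B,x,y,D)$ are then bridges, because adjacent labels of the tile are nonconjugate.

\subsection{Tilings as Integer Relations}

As in \cite[Section~7]{JLL}, a surface may be glued from quadrilaterals by any pairing of their sides. In the free abelian group on unordered nonconjugate pairs of vertices, put
\[
 \partial[A,B;C,D]=\{A,C\}+\{B,D\}-\{A,D\}-\{B,C\}.
\]
Exchanging $A$ and $B$ changes the sign, while exchanging the pairs $(A,B)$ and $(C,D)$ has no effect. We write $\sim$ for congruence modulo boundaries of premise tiles. The quotient is a variant of the Tutte group of Dress and Wenzel \cite{DW}, which Kalhoff studied for projective planes \cite{Kalhoff}. The next lemma is the cancellation behind the master theorem, together with its converse.

\begin{lemma}
\label{lem:gluing}
A conclusion tile $t$ occurs as the conclusion of a tiling proof with labels in $H'$ if and only if $\partial t\sim0$ in $H'$.
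\end{lemma}

\begin{proof}
A \emph{signing} of a tiled surface assigns alternating signs to the sides of each face, so that glued sides have opposite signs. An orientation of a face and a two-coloring of its corners determine alternating signs: a side is positive when it runs from black to white. Reversing either choice reverses the signs. Thus alternating signs amount to a bijection between the two orientations and the two colorings of the face. Glued sides have opposite signs exactly when these bijections agree across the edge. A signing is therefore an isomorphism, away from the vertices, between the orientation double cover and the double cover defined by the parity of edge paths. Both covers are unbranched, so a signing exists exactly when the surface is orientation-twisted.

Summing the signed sides of a tiling proof now gives $\partial t\sim0$. Conversely, suppose that $\partial t+\sum_i\partial t_i=0$ for premise tiles $t_i$, with repetitions allowed. Pair each positive side with a negative side having the same labels, in any way, and glue so that labels match. The component containing $t$ is a closed surface with a signing.
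\end{proof}

\section{Virtual Motions}
\label{sec:virtual}

\subsection{The Linearized Law of Sines}

A \emph{motion} of a figure replaces each vector $v$ by $v+\varepsilon\dot v$, where $\varepsilon^2=0$. Its \emph{defect} is $\varphi(uv)=\beta(\dot u,v)+\beta(u,\dot v)$. The vectors $w_x$ do not move.

\begin{lemma}
\label{lem:motion}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The logarithmic derivatives of the sines and of the nonzero pairings along a motion form a virtual motion with the same defect.
\item A motion extends over any auxiliary extension, with arbitrarily prescribed defect on the new edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa^{-1}$ be the determinant of the matrix of $\beta$. For the moved vectors of a bridge, the Gram identity gives
\[
 \det(A,y,w_x)\det(x,C,w_y)=\kappa\det
 \begin{pmatrix}
 \varepsilon\varphi(Ax)&\beta(A,C)&\beta(A,w_y)\\
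 \varepsilon\varphi(xy)&\varepsilon\varphi(yC)&\beta(y,w_y)\\
 \beta(w_x,x)&\beta(w_x,C)&\beta(w_x,w_y)
 \end{pmatrix}.
\]
Expanding and dividing by $\beta(x,w_x)\beta(y,w_y)$, we obtain
\[
 s(A,x,y)\,s(x,y,C)=\kappa\,\beta(A,C)\bigl(1+\varepsilon\psi(A,x,y,C)\bigr).
\]
This proves \eqref{eq:sine} and \eqref{eq:system}. Reversing a corner only changes the sign of its sine, so $\gamma$ is symmetric.

For (2), the defects at a new vertex $z$ prescribe $\beta(\dot z,p)$ for each neighbor $p$, including $p=z$ if there is a loop. These conditions can be met because the neighbors are linearly independent.
\end{proof}

\begin{lemma}
\label{lem:triangle}
For every defect and every triangle,
\[
 \sum_{i=0}^5(-1)^i\psi(h_i,h_{i+1},h_{i+2},h_{i+3})=0.
\]
Hence, for any $\gamma$ and $\theta$, the errors in the six equations \eqref{eq:system} along the triangle have alternating sum zero.
\end{lemma}

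\begin{proof}
The alternating sum of the six left-hand sides vanishes identically. Regard $h_0,\ldots,h_5$ as six different vertices. They form an auxiliary extension of the empty figure, so Lemma~\ref{lem:motion} gives a solution of all six equations for any defect.
\end{proof}

For a tile $t=[A,B;C,D]$ supported on $xy$, define its \emph{defect} by
\[
 d(t)=\psi(A,x,y,D)+\psi(B,x,y,C)-\psi(A,x,y,C)-\psi(B,x,y,D).
\]
Extend $\theta$ linearly to sums of pairs. Every virtual motion then satisfies
\begin{equation}\label{eq:tile}
 \theta(\partial t)=d(t).
\end{equation}
Call a tile \emph{central} if its supporting edge is $e$. We allow $A\equiv B$ or $C\equiv D$ in a central tile. Its other four edges are automatically different from $e$.

\begin{lemma}
\label{lem:defect}
Let $\varphi=\one_e$. Every conclusion tile has nonzero defect, and every central tile with nonzero defect is a conclusion tile.
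\end{lemma}

\begin{proof}
Put $\xi(A)=\beta(A,w_y)/s(A,x,y)$. This is a ratio of linear forms on $x^\perp$. The denominator vanishes only at multiples of $y$, and the numerator equals $1$ at $y$. Thus $\xi$ is an affine coordinate on the line $x^\perp$ with $y$ removed. Likewise, $\zeta(C)=\beta(w_x,C)/s(x,y,C)$ is an affine coordinate on $y^\perp$ with $x$ removed. If $xy=e$, then \eqref{eq:sine} gives
\begin{equation}\label{eq:central}
 d(t)=-\kappa\bigl(\xi(A)-\xi(B)\bigr)\bigl(\zeta(C)-\zeta(D)\bigr).
\end{equation}
If only $Ax$ is $e$, it gives $d(t)=\kappa(\zeta(C)-\zeta(D))/s(A,x,y)$. The remaining cases are symmetric.
\end{proof}

\subsection{Extension over Auxiliary Vertices}

Say that a figure has \emph{unique joins} if two nonproportional vertices have at most one common neighbor. The figure of an incidence statement has this property. We first consider steps that preserve it, as in Hall's free extensions of partial planes \cite{Hall}. Such a step can create many triangles, but none of them imposes a new condition on the old unknowns.

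\begin{lemma}[Extension lemma]
\label{lem:extension}
Let $\Delta$ have unique joins, and add an auxiliary vertex $z$. If $z$ has two neighbors in $\Delta$, assume that they have no common neighbor in $\Delta$. Then the new figure has unique joins, and every virtual motion of $\Delta$ extends to it with zero defect on the new edges.
\end{lemma}

\begin{proof}
If $z$ has no neighbor in $\Delta$, there are no new bridges and nothing to prove. In the other cases, any new unknown not specified below is set to zero.

Suppose first that $z$ has no loop, and has neighbors $p,q$ or the single neighbor $p$. Joins remain unique by the assumption on $p,q$. The bridges with $z$ in their interior are, up to reversal, $(a,p,z,q)$ and $(c,q,z,p)$. Each new corner at $p$ or $q$ occurs in at most one of them. We satisfy their equations by choosing $\gamma(a,p,z)$ and $\gamma(c,q,z)$. Now all equations hold for bridges with neither end at $z$.

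Each bridge from $z$ to a vertex $b$, possibly $b=z$, prescribes a value of $\theta(z,b)$. Since joins are unique, there is at most one such bridge $(z,p,a,b)$ and at most one bridge $(z,q,c,b)$. Suppose that both exist. Then $a\not\equiv c$, since otherwise $a$ would be conjugate to $p$ and $q$, and hence proportional to $z$. So $z,p,a,b,c,q$ is a triangle. Its other four bridges have their ends among $p,q,a,c$, and their equations already hold. By Lemma~\ref{lem:triangle}, the two prescribed values agree.

Now suppose that $z$ has a loop and a neighbor $p\not\equiv z$. Then $\beta(p,p)\ne0$, because $k^3$ has no totally isotropic plane. In particular, $p$ has no loop, and joins remain unique. The new bridges are, up to reversal,
\[
 (p,z,z,p),\qquad (z,z,p,a),\qquad (z,p,a,b),\qquad a,b\in\Delta.
\]
The first determines $\gamma(p,z,z)$. Use the second to define $\theta(z,a)$ in terms of $\gamma(a,p,z)$, which is still free. For each $b$, there is at most one bridge of the third kind. If $b\notin N(p)$, use it to define $\theta(z,b)$.

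There remain the bridges $(z,p,a,b)$ with $a,b$ adjacent neighbors of $p$, neither proportional to $z$. Such pairs $\{a,b\}$ are disjoint from one another, by uniqueness of joins. The triangle $z,p,a,b,p,z$ shows that the errors for $(z,p,a,b)$ and $(z,p,b,a)$ have sum zero. If $a=b$, both errors vanish. If $a\ne b$, choose $\gamma(a,p,z)$ to make the first vanish, and the second vanishes too.
\end{proof}

\begin{proposition}
\label{prop:obstruction}
If $\Gamma$ has a virtual motion with defect $\one_e$, then $(\Gamma,e)$ has no tiling proof.
\end{proposition}

\begin{proof}
Let $H'$ be an auxiliary extension of $H$, and put $\Gamma'=H'+e$. We may rescale the auxiliary vectors and choose their vectors $w_z$ freely.

We build a figure $\Delta\supseteq\Gamma$ and an edge-preserving map $f:\Gamma'\to\Delta$ that fixes $\Gamma$. Consider the auxiliary vertices $z$ in order. Suppose that $z$ has two earlier neighbors whose images already have a common neighbor $z_0$. Then $z\equiv z_0$; set $f(z)=z_0$, and give $z$ the same vector and the same $w$ as $z_0$. Otherwise, add a copy of $z$ to $\Delta$, adjacent to the images of its neighbors.

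By Lemma~\ref{lem:extension}, the virtual motion extends to $\Delta$. Since $f$ preserves vectors, it sends corners to corners and bridges to bridges. Pulling back gives a virtual motion of $\Gamma'$ whose defect agrees with $\one_e$ on $\Gamma$. By Lemma~\ref{lem:motion}, we can add a motion of the auxiliary vertices that cancels the defect on all new edges. We obtain a virtual motion of $\Gamma'$ with defect $\one_e$.

By \eqref{eq:tile} and Lemma~\ref{lem:defect}, its function $\theta$ vanishes on the boundary of every premise tile and of no conclusion tile. Lemma~\ref{lem:gluing} completes the proof.
\end{proof}

\section{Construction of Tilings}
\label{sec:construction}

Throughout this section, $\varphi=\one_e$. We will turn an inconsistency of \eqref{eq:system} into a relation among premise tiles and central tiles. Such a relation may contain many central tiles, whereas a tiling proof has just one unproved face. We therefore begin with a ruler construction that adds central tiles.

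\subsection{Slides and Projections}

Let $[A,B;C,D]$ be a tile. Suppose that $C,D,m\in N(y)$ and $A,A'\in N(m)$, with $A'\not\equiv y$. Then $(A',m,y,C)$ and $(A',m,y,D)$ are bridges, and
\[
 \partial[A,B;C,D]=\partial[A',B;C,D]+\partial[A,A';C,D].
\]
The last tile is supported on $my$. We say that we \emph{slide} $A$ to $A'$ using the edge $my$. If $C,D\in N(y)$ and $\beta(y,n)\ne0$, we can slide $A$ to $(A\vee y)\vee n$ and $B$ to $(B\vee y)\vee n$. We call this \emph{projecting $A,B$ from $y$ to $n$}. The same operations apply to the other labels of a tile.

The following observation keeps track of defects.

\begin{lemma}
\label{lem:tree}
Let $T$ be a tree made of vertices and edges of a figure, with repeated vertices regarded as different. Let $T'$ be an auxiliary extension of $T$. Every integer relation among the boundaries of tiles supported in $T'$ also holds among their defects.
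\end{lemma}

\begin{proof}
By Lemma~\ref{lem:motion}, $T'$ has a motion with the given defect. Apply \eqref{eq:tile}.
\end{proof}

\subsection{Addition of Central Tiles}

In this subsection, write $e=xy$.

\begin{lemma}
\label{lem:transport}
Let $t=[A,B;C,D]$ be a central tile with $C\not\equiv D$. Let $A'\in N(x)$ and $C'\in N(y)$ satisfy $A'\not\equiv y$ and $C'\not\equiv x,D$. After adding a bounded number of auxiliary vertices, there is a central tile $t'=[A',B';C',D]$ with $\partial t'\sim\partial t$ and $d(t')=d(t)$. It is obtained by slides across premise tiles. If $C'=C$, these slides never move the label $C$.
\end{lemma}

\begin{proof}
The construction uses the vertex $y'=x\vee D$. It is proportional to $y$, but its incidence with $x$ holds by construction. Choose a generic new neighbor $P$ of $C$, and put $E=P\vee y'$. Thus $E\equiv C$ and $\beta(P,D)\ne0$.

Slide $D$ to $E$ using the edge $xy'$. Since $C,E\in N(P)$, we can project $A,B$ from $P$ to $D$, obtaining $[A_1,B_1;C,E]$ with $A_1,B_1\in N(D)$. If $C'\ne C$, slide $C$ to $C'$ using the edge $Dy$.

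The points $A_1$ and $A'$ lie on the distinct lines $D^\perp$ and $x^\perp$. Neither is the common point $y$ of these lines. Hence $m=A_1\vee A'$ is defined and is nonconjugate to $y$. Put $P'=m\vee C'$. Then $P'\not\equiv y$, so $\beta(P',x)\ne0$, and $E'=P'\vee y'$ is proportional to $C'$.

Slide $E$ to $E'$ using the edge $Dy'$. Now $C',E'\in N(P')$. Slide $A_1$ to $A'$ using $mP'$, and slide $B_1$ to $B'=(B_1\vee P')\vee x$. Finally, slide $E'$ to $D$ using $xy'$.

None of these slides uses $e$, so $\partial t'\sim\partial t$. The construction extends the tree on $x,y,A,B,A',C,D,C'$, and Lemma~\ref{lem:tree} gives $d(t')=d(t)$.
\end{proof}

\begin{proposition}[Addition of tiles]
\label{prop:addition}
For central tiles $t_1,\ldots,t_r$ and nonzero integers $n_1,\ldots,n_r$, there is an auxiliary extension containing a central tile $t$ such that
\[
 \partial t\sim\sum_i n_i\,\partial t_i,
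 \qquad d(t)=\sum_i n_i\,d(t_i).
\]
It has $O\bigl(\sum_i\log(1+|n_i|)\bigr)$ new vertices.
\end{proposition}

\begin{proof}
Choose generic new neighbors $C_0,D_0$ of $y$. Call a central tile of the form $[A,B;C_0,D_0]$ \emph{normal}. We use the identities
\begin{align*}
 \partial[A,B;C,D]&=\partial[A,B;C,D_0]+\partial[B,A;D,D_0],\\
 \partial[A,B';C_0,D_0]&=\partial[A,B;C_0,D_0]+\partial[B,B';C_0,D_0].
\end{align*}
They also hold for defects, by \eqref{eq:central}. The first identity and Lemma~\ref{lem:transport} replace any central tile by two normal tiles. To add two normal tiles, use Lemma~\ref{lem:transport} to make the second begin where the first ends, and apply the second identity. To negate a tile, exchange its first two labels. Multiples are obtained by repeated doubling and addition.
\end{proof}

\subsection{From Tiles to Virtual Motions}

Call a function $\theta$ on the nonconjugate pairs of an auxiliary extension \emph{admissible} if $\theta(\partial t)=0$ for all premise tiles and $\theta(\partial t)=d(t)$ for all central tiles. We show that an admissible function on a suitable extension yields a virtual motion of $\Gamma$.

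\begin{lemma}
\label{lem:side}
Every auxiliary extension $H_1$ of $H$ has an auxiliary extension $H_2$, of size polynomial in that of $H_1$, such that every admissible function on $H_2$ satisfies \eqref{eq:tile} for all tiles supported in $H_1+e$.
\end{lemma}

\begin{proof}
It suffices to treat each tile with a bounded number of new vertices. Let $t=[A,B;C,D]$ be supported on $xy\ne e$.

Suppose first that $Ax=e$ and $A\not\equiv B$. Put $x'=A\vee y$, choose a generic new neighbor $n$ of $B$, and put $A'=x'\vee n$. Then $x'\equiv x$, $A'\equiv B$, and $\beta(n,A)\ne0$. Slide $A$ to $A'$ across the tile $t_1=[A,A';C,D]$, which is supported on $x'y$. Project $C,D$ from $n$ to $A$, obtaining $C',D'\in N(A)$. Then slide $A'$ to $y$ using $x'A$. The result is the central tile $t_2=[y,B;C',D']$. All slides after the first cross premise tiles. Hence, using Lemma~\ref{lem:tree},
\[
 \partial t\sim\partial t_1+\partial t_2,
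 \qquad d(t)=d(t_1)+d(t_2).
\]
If $Ax$ is the only occurrence of $e$ among the five edges, then $t_1$ is a premise tile, and \eqref{eq:tile} follows. If also $yC=e$ and $C\not\equiv D$, then $t_1$ is a tile of the kind just treated, with its two pairs exchanged. So \eqref{eq:tile} follows in this case as well.

For general $t$, choose generic new neighbors $B_0$ of $x$ and $D_0$ of $y$. Both sides of \eqref{eq:tile} are the alternating sums of their values on the tiles $[X,B_0;Y,D_0]$, where $X\in\{A,B\}$ and $Y\in\{C,D\}$. Each of these is a premise tile or, up to symmetry, one of the tiles treated above.
\end{proof}

The next proof uses a generic reference flag. This is similar to the two generic points with which Apel and Richter-Gebert \cite{AR} compare binomial proofs with Ceva--Menelaus proofs.

\begin{lemma}
\label{lem:symmetrize}
There is an auxiliary extension $H_1$ of $H$, of polynomial size, with the following property. If some $\theta$ satisfies \eqref{eq:tile} for all tiles supported in $H_1+e$, then $\Gamma$ has a virtual motion with defect $\one_e$.
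\end{lemma}

\begin{proof}
We specify the vertices of $H_1$ as they are needed; they do not depend on $\theta$.

For a fixed edge $xy$, equation \eqref{eq:tile} says that all mixed differences of the function $(A,C)\mapsto\theta(A,C)+\psi(A,x,y,C)$ vanish. Hence there is a function $\alpha$ on ordered corners such that every bridge satisfies
\begin{equation}\label{eq:alpha}
 \theta(A,C)+\psi(A,x,y,C)=\alpha(A,x,y)+\alpha(C,y,x).
\end{equation}
For a loop $x=y$, the left-hand side is symmetric in $A,C$, and we take $\alpha(A,x,x)$ to be half its value at $(A,A)$.

It remains to make $\alpha$ symmetric. Put $\tau(A,x,B)=\alpha(A,x,B)-\alpha(B,x,A)$. By \eqref{eq:alpha} and Lemma~\ref{lem:triangle}, every triangle satisfies
\begin{equation}\label{eq:tau}
 \sum_{j=0}^5(-1)^j\tau(h_{j-1},h_j,h_{j+1})=0.
\end{equation}
Let $(A,x,B)$ be a corner and let $\beta(x,x')\ne0$. If $A',B'\in N(x')$ are adjacent to $A,B$, respectively, then $x,B,B',x',A',A$ is a triangle. Equation \eqref{eq:tau} becomes
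\begin{equation}\label{eq:perspective}
 \tau(A,x,B)=\tau(B',x',A')+u(A)-u(B),
\end{equation}
where $u(A)=\tau(A',A,x)+\tau(A,A',x')$, and similarly for $B$.

We claim that for pairwise nonproportional $A,B,C\in N(x)$, a bounded auxiliary construction forces
\begin{equation}\label{eq:cocycle}
 \tau(A,x,B)+\tau(B,x,C)+\tau(C,x,A)=0.
\end{equation}
Think of $A,B,C$ as points on the line $x$. Choose another line $x_1$ through $C$, and a point $P$ on neither line. Put
\[
 A_1=(A\vee P)\vee x_1,\quad B_1=(B\vee P)\vee x_1,\quad
 Q=(A_1\vee B)\vee(B_1\vee A).
\]
The two lines defining $Q$ meet $x$ in different points, and also meet $x_1$ in different points. So $Q$ is on neither line. At the successive vertices $x,P,x_1,Q,x$, we have the triples of neighbors
\begin{gather*}
 (A,B,C),\qquad (A\vee P,\,B\vee P,\,C\vee P),\qquad (A_1,B_1,C),\\
 (A_1\vee B,\,B_1\vee A,\,C\vee Q),\qquad (B,A,C).
\end{gather*}
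Consecutive triples are adjacent term by term. By \eqref{eq:perspective}, the sum in \eqref{eq:cocycle} changes sign at each of the four steps. It therefore has the same value on $(A,B,C)$ and $(B,A,C)$. Since it is alternating, it vanishes.

Now add adjacent vertices $p,q$, each nonconjugate to every vertex of $\Gamma$. Put $v^p=v\vee p$ and $v^q=v\vee q$ for $v\in\Gamma$. For an edge $xA$ of $\Gamma$, define
\[
 f_p(x,A)=\tau(A^p,A,x)+\tau(A,A^p,p)+\tau(q,p,A^p),
\]
and define $f_q$ by exchanging $p$ and $q$. For each corner $(A,x,B)$ of $\Gamma$, apply \eqref{eq:perspective} with $x'=p$, and apply \eqref{eq:cocycle} to the neighbors $q,A^p,B^p$ of $p$. This gives
\[
 \tau(A,x,B)=f_p(x,A)-f_p(x,B).
\]
The same holds for $f_q$. For each edge $xy$ of $\Gamma$, equation \eqref{eq:tau} for the triangle $x,y,y^p,p,q,x^q$ reads $f_p(x,y)+f_q(y,x)=0$.

In the polarity setting, put $f=(f_p+f_q)/2$. In the linear setting, exactly one of $p,q$ has the type of $A$; we construct only that join, and let $f(x,A)$ be the corresponding value. In both cases,
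\[
 \tau(A,x,B)=f(x,A)-f(x,B),\qquad f(x,y)+f(y,x)=0.
\]
Set $\gamma(A,x,B)=\alpha(A,x,B)+f(x,B)$. The first identity makes $\gamma$ symmetric, and the second turns \eqref{eq:alpha} into \eqref{eq:system}.
\end{proof}

\subsection{The Criterion and the Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
One direction is Proposition~\ref{prop:obstruction}. Suppose that $\Gamma$ has no virtual motion with defect $\one_e$. Take $H_1$ from Lemma~\ref{lem:symmetrize} and then $H_2$ from Lemma~\ref{lem:side}. There is no admissible function on $H_2$.

The equations for an admissible function have an integer coefficient matrix, so the dependencies among their left-hand sides are spanned by integer vectors. Since the system is inconsistent, there are central tiles $t_i$ and integers $n_i$ such that
\begin{equation}\label{eq:certificate}
 \sum_i n_i\,\partial t_i\sim0,\qquad \sum_i n_i\,d(t_i)\ne0.
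\end{equation}
Proposition~\ref{prop:addition} gives one central tile $t$ with $\partial t\sim0$ and $d(t)\ne0$. It is a conclusion tile by Lemma~\ref{lem:defect}, and Lemma~\ref{lem:gluing} gives a tiling proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
If $\Gamma$ has $n$ vertices, then \eqref{eq:system} has at most $n^4$ equations. Gaussian elimination decides whether it is consistent. A solution certifies that there is no tiling proof.

Otherwise, construct $H_2$. It has polynomially many vertices, and hence polynomially many tiles. Each generic choice must avoid polynomially many points or lines, so it can be made using small integer parameters. Compute integer vectors of polynomial bit length that span the dependencies among the boundaries of premise and central tiles. One of them gives \eqref{eq:certificate}. Apply Proposition~\ref{prop:addition}, recording the premise tiles crossed by the slides and their multiplicities. This takes polynomially many steps. The resulting tiles are glued as in Lemma~\ref{lem:gluing}.

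It remains to bound the coordinates for rational data. The construction of $H_2$ has bounded depth, so its coordinates have polynomial length. In Proposition~\ref{prop:addition}, every defect that occurs is an integer combination of the initial defects, with coefficients of polynomial length. By \eqref{eq:central}, the coordinate $\xi(B')$ of each new label on $x^\perp$ differs from an earlier one by a fixed multiple of such a defect. These points therefore have coordinates of polynomial length. All other new vertices are obtained from them and the initial data at bounded depth.
\end{proof}

\begin{remark}
The algorithm adds no loops. Its tiling remains valid on a Zariski open set of drawings of $\Gamma$, since it requires only that finitely many pairings and cross products be nonzero. Thus a general member of an irreducible family of drawings decides the question for the generic theorem.
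\end{remark}

\subsection{Consequences}

The system \eqref{eq:system} is the same in the two settings. This gives our first consequence.

\begin{corollary}
If a linear incidence statement has a tiling proof using a polarity, points of its conic, and a possibly nonorientable surface, then it has an ordinary Fomin--Pylyavskyy tiling proof.
\end{corollary}

\begin{corollary}
\label{cor:triangle}
If $e$ lies on no triangle of $\Gamma$, then $(\Gamma,e)$ has no tiling proof.
\end{corollary}

\begin{proof}
Set $\gamma=0$, and set $\theta(A,C)=-\psi(A,x,y,C)$ for each bridge. Two different bridges from $A$ to $C$ differ in both interior vertices, by uniqueness of joins. They therefore form a triangle. Neither contains $e$, so both prescribe the value zero. We obtain a virtual motion with defect $\one_e$.
\end{proof}

\begin{example}[A theorem without triangles]
Project the grid $\{0,1,2,3\}^4$ and its axis-parallel lines generically to $\mathbb P^2(\mathbb C)$. The figure has $256$ points, $256$ lines, $1024$ incidences, and no triangle. Order the incidences, and let $Z_j$ be the variety of realizations of the first $j$. Every component of $Z_j$ has dimension at least $1024-j$, and $Z_{1024}$ has positive dimension at the drawing. Take the least $j$ for which a component $Z$ of $Z_j$ through the drawing has dimension greater than $1024-j$. Then $Z$ is also a component of $Z_{j-1}$. Near a general point of $Z$, the first $j-1$ incidences imply the $j$th. By Corollary~\ref{cor:triangle}, no auxiliary construction gives this theorem a tiling proof.
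\end{example}

\section{Minimum Genus}
\label{sec:genus}

We now work in the linear setting and compute $g(I)$ for a family of statements. Recall that $u\in\Lambda^2\QQ^m$ has rank at most $2g$ exactly when it is a sum of $g$ terms $a\wedge b$ with $a,b\in\QQ^m$.

\begin{theorem}[Genus as a minimum rank]
\label{thm:rank}
Let $u_0,u_1,\ldots,u_r\in\Lambda^2\ZZ^m$, let $U$ be the rational span of $u_1,\ldots,u_r$, and assume that $u_0\notin U$. One can compute a linear incidence statement $I$ with rational data such that
\[
 g(I)=\min\bigl\{\tfrac12\rank u : u\in u_0+U\bigr\}.
\]
\end{theorem}

\subsection{The Figure}

For $u=\sum_{i<j}c_{ij}\,x_i\wedge x_j$ with integer coefficients, let $W(u)$ be the word $\prod_{i<j}[x_i,x_j]^{c_{ij}}$. Put
\[
 G=\bigl\langle x_1,\ldots,x_m\ \big|\
 [[x_i,x_j],x_l]\ \text{for all }i,j,l,\quad W(u_1),\ldots,W(u_r)\bigr\rangle.
\]
Then $[G,G]=\Lambda^2\ZZ^m/\langle u_1,\ldots,u_r\rangle$, and commutators correspond to wedge products.

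Triangulate the presentation complex of $G$, and attach a triangulated annulus along one boundary circle by the word $W(u_0)$. We obtain a finite simplicial complex $K$ with $\pi_1(K)=G$. Arrange that the free boundary of the annulus is a cycle with vertices $1,2,3,4$, and that $1$ and $3$ are not adjacent.

We attach to $K$ a Menelaus configuration, as in \cite{RG06} and \cite[Section~8]{FP}. Choose a general vector $v_i\in\QQ^3$ for each vertex of $K$. The hypotheses $H$ consist of the following objects and incidences:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the points $v_i$, and for each edge $ij$, a line $L_{ij}$ through $v_i$, $v_j$ and the point $X_{ij}=v_i-v_j$;
\item for each face $ijl$, a line $M_{ijl}$ through $X_{ij},X_{jl},X_{il}$;
\item a line $M$ through $X_{12},X_{23}$, a line $M'$ through $X_{14},X_{43}$, and the point $O=v_1-v_3$ on both;
\item a line $L$ through $v_1,v_3$.
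\end{enumerate}
The conclusion $e$ says that $O$ lies on $L$. If the $v_i$ were linearly independent, all these points and lines would be distinct. They remain distinct under a general projection to $\QQ^3$, so suitable $v_i$ exist and can be found by search. This defines $I$.

\subsection{The Upper Bound}

For an auxiliary extension $H'$, let $Y$ be its \emph{premise complex}. It has the vertices of $H'$, an edge for each nonincident point--line pair, and a two-cell for each premise tile. We use Zhang's criterion, in the form proved in \cite[Theorem~7.5(i)]{JLL}: if the boundary loop of a conclusion tile is a product of $g$ commutators in $\pi_1(Y)$, then there is a tiling proof of genus at most $g$.

\begin{lemma}
\label{lem:upper}
If $u_0+U$ contains a form $u$ of rank $2g$, then $g(I)\le g$.
\end{lemma}

\begin{proof}
Choose $N\ge1$ such that $Nu$ is a sum of $g$ wedge products of integer vectors, and $N(u-u_0)$ is an integer combination of $u_1,\ldots,u_r$. Then $W(u_0)^N$ is a product of $g$ commutators in $G$.

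Add a generic line $\ell_{ij}$ through each $X_{ij}$. Map the edge $ij$ of $K$ to the path $v_i,\ell_{ij},v_j$ in $Y$. For a face $ijl$, the premise tile $[v_i,v_j;\ell_{ij},M_{ijl}]$ and its two analogues fill the image of the boundary. We obtain a homomorphism $G\to\pi_1(Y)$. The corresponding tiles for $M$ and $M'$ show that the cycle $1,2,3,4$ maps to the boundary loop of the central tile $t=[v_1,v_3;M,M']$, up to homotopy. Hence the $N$th power of this loop is a product of $g$ commutators.

Put $B_0=v_1$ and $B_1=v_3$. Applying Lemma~\ref{lem:transport} repeatedly, slide $t$ to tiles $[B_j,B_{j+1};M,M']$ for $1\le j<N$, without moving the label $M$. In the enlarged premise complex, the loops $M,B_j,M',B_{j+1},M$ for $0\le j<N$ are homotopic as loops based at $M$. Their product reduces to $M,B_0,M',B_N,M$. Thus the boundary loop of $t_N=[B_0,B_N;M,M']$ is a product of $g$ commutators. Since $d(t_N)=Nd(t)\ne0$, it is a conclusion tile.
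\end{proof}

\subsection{The Lower Bound}

We use holonomy over a noncommutative ring, following Izosimov \cite[Section~8]{Izosimov}. The ring will be local, so that every auxiliary construction lifts to it.

\begin{lemma}
\label{lem:lower}
If $I$ has a tiling proof of genus $g$, then $u_0+U$ contains a form of rank at most $2g$.
\end{lemma}

\begin{proof}
Let $H'$ be the auxiliary extension used in the proof. Write each auxiliary vertex as a free vector, the cross product of its neighbor with a free vector, or the cross product of its two neighbors. The proof requires only the nonvanishing of finitely many polynomials in the free vectors, with rational coefficients. We may therefore assume that all of $H'$ is rational.

Let $R=\QQ\oplus\QQ^m\oplus J$, where $J=\Lambda^2\QQ^m/U$, be the quotient of the exterior algebra by $U$ and all terms of degree at least three. It is a local ring with maximal ideal $\mathfrak m=\QQ^m\oplus J$, and $J\mathfrak m=\mathfrak mJ=0$. Every unit is a central unit times some $1+a$ with $a\in\QQ^m$, and
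\begin{equation}\label{eq:commutator}
 [1+a,1+b]=1+2\,a\wedge b.
\end{equation}
Thus $x_i\mapsto1+x_i$ defines a homomorphism $G\to1+\mathfrak m$ that sends $W(u_0)$ to $1+2u_0$. Using a spanning tree that contains the path $1,2,3,4$, represent it by elements $g_{ij}=g_{ji}^{-1}\in1+\mathfrak m$ on the edges of $K$. Then $g_{ij}g_{jl}=g_{il}$ on faces, and
\[
 g_{12}=g_{23}=g_{34}=1,\qquad g_{14}=1+\eta,\qquad
 \eta=\pm2u_0\in J\setminus\{0\}.
\]

We lift $H'$ to $R$, representing points by columns and lines by rows, with incidence meaning that the product is zero. Keep $v_i$, $L_{ij}$ and $L$, and put $X_{ij}=v_ig_{ij}-v_j$. Reversing the edge multiplies this column on the right by a unit. On each face, $X_{il}=X_{ij}g_{jl}+X_{jl}$.

At most two columns with independent reductions can be completed to a basis of $R^3$. Hence every rational row that annihilates their reductions lifts to a row that annihilates the columns. The same holds with rows and columns exchanged. We can therefore lift the lines $M_{ijl},M,M'$, then the point $O$, and then all auxiliary vertices. All edges of $H'$ remain incidences, and all nonzero pairings become units.

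We claim that $\delta=L\cdot O$ is a nonzero rational multiple of $\eta$. The row $M$ annihilates $v_1-v_3$, and $M'$ annihilates $v_1(1+\eta)-v_3$. Modulo the ideal $\QQ\eta$, the column $O$ is therefore a multiple of $v_1-v_3$. So $\delta\in\QQ\eta$. If $\delta=0$, then $L\cdot O=M\cdot O=0$ gives $O=(v_1-v_3)a$ for a unit $a$. But then $M'\cdot O=-(M'\cdot v_1)\eta a\ne0$, a contradiction.

For a tile with points $A,B$ and lines $C,D$, define its holonomy to be
\[
 (C\cdot A)(D\cdot A)^{-1}(D\cdot B)(C\cdot B)^{-1}.
\]
It is $1$ if $A=B$ or $C=D$. It is also $1$ if the five supporting incidences hold over $R$. Indeed, if $y$ is the point of the supporting edge, then $B=A\lambda+y\mu$ for some $\lambda,\mu\in R$, so $C\cdot B=(C\cdot A)\lambda$ and $D\cdot B=(D\cdot A)\lambda$. Thus every premise tile has trivial holonomy.

Let $t$ be the conclusion tile. By Lemma~\ref{lem:motion}, its supporting tree has a rational motion $(\dot v)$ with defect $\one_e$. Subtract $\delta\dot v$ from each of the six lifted vectors. All five incidences now hold, and each pairing $C\cdot A$ has been multiplied by the central unit $1-\theta(A,C)\delta$. By \eqref{eq:tile}, the original holonomy of $t$ was $1+d(t)\delta$. Here $d(t)\in\QQ^\times$ by Lemma~\ref{lem:defect}.

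The pairings define a connection on the tiled surface that is flat outside $t$. The boundary of $t$ is a product of $g$ commutators in the fundamental group of its complement. By \eqref{eq:commutator}, the element $d(t)\delta\in J$ is a sum of $g$ wedge products of rational vectors. It is a nonzero rational multiple of $u_0$, which proves the lemma.
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} prove Theorem~\ref{thm:rank}.

\subsection{Undecidability}

Diophantine equations were encoded by commutators in two-step nilpotent groups by Roman'kov \cite{Romankov}. In our situation the unknowns are rational, because auxiliary constructions can replace the conclusion loop by any of its powers.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Taking $U=0$ and $u_0=\sum_{i=1}^g x_{2i-1}\wedge x_{2i}$ in Theorem~\ref{thm:rank} gives $g(I)=g$.

By introducing variables for products, replace a given polynomial equation by a system of equations of degree at most two in $z_1,\ldots,z_n$. Put $z_0=1$, and replace each monomial $z_iz_j$ by a new unknown $z_{ij}$. Together with $z_{00}=1$ and $z_{ij}=z_{ji}$, the equations define an affine space $S$ of rational matrices, with $0\notin S$. The original equation has a rational solution exactly when $S$ contains a matrix of rank one. We may assume that $S$ is nonempty, since this is decidable.

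The map $(z_{ij})\mapsto\sum z_{ij}\,x_i\wedge x'_j$ into $\Lambda^2\QQ^{2n+2}$ doubles ranks. After scaling, the image of $S$ has the form $u_0+U$ of Theorem~\ref{thm:rank}. The resulting statement $I$ always has a tiling proof, and $g(I)=1$ exactly when the original equation has a rational solution. The last assertion now follows from \cite{OpenAI,BB}.
\end{proof}

\end{document}
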